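\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Klarner-type sequences have four possible orders of growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider integer affine maps $x\mapsto a_ix+b_i$ with $\sum 1/a_i=1$ whose inverses tile an interval or, more generally, a compact set with non-empty interior. We determine the order of growth of their integer orbits. If the stationary measure on $\Z_P$ has bounded density, the orbits have positive lower density. Otherwise the number of elements up to $x$ has order $x/\sqrt{\log x}$, $x\log\log x/\log x$ or $x/\log x$, according as the slopes generate a multiplicative group of rank $2$, $3$ or at least $4$. We also extend Kalmynin's criterion excluding bounded density from two primes to any number of primes, and show that all four orders occur.
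\end{abstract}

\section{Introduction and main results}

Fix maps $A_ix=a_ix+b_i$, $1\le i\le r$, with integers $a_i\ge2$ and $b_i\ge0$, and let $W$ be the semigroup with identity which they generate. For $B\subseteq\Z_{\ge0}$ denote by $b(x)$ and $\omega(x)$ the counting functions of $B$ and of its orbit $W(B)$. Such orbits go back to Klarner and Rado \cite{KR}. Erd\H{o}s and Graham \cite{EG} singled out the \emph{balanced} case $\sum_i1/a_i=1$, whose best known instances are the six free semigroups with slopes $2,3,6$ found by Klarner \cite{Kl}; see \cite{La} for the history. We study a quantitative form of their question.

\begin{problem}
If $W$ is balanced and $B$ is finite, how fast does $\omega(x)$ grow?
\end{problem}

For free balanced semigroups Shamazov and Talambutsa \cite{ST} proved that $\omega(x)\gg x/(\log x)^{(r-1)/2}$, and that $\omega(x)\gg x$ if the progressions $A_i\Z$ partition $\Z$. Equal slopes are treated in \cite{KPT}, and the growth exponent of a general orbit in \cite{MX}. Recently Kalmynin \cite[Theorems 2 and 4]{Ka} proved that $\omega(x)=o(x)$ under three conditions, and so settled Klarner's six examples. His arithmetic condition allows only two primes in the slopes, and his discrete dynamics condition asks certain rationals to be mapped to $0$. In our main theorem we keep only the remaining one, which is related to the ping-pong argument of \cite{KT}.

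\begin{definition}
$W$ satisfies the real dynamics condition if there is a compact set $K\subset\R$ with non-empty interior such that $K\subseteq\bigcup_iA_i^{-1}K$.
\end{definition}

Let $P$ be the product of the primes dividing $a_1\cdots a_r$, and let $\mu$ be the Haar probability measure on $\Z_P=\prod_{p\mid P}\Z_p$.

\begin{definition}[\cite{Ka}]
A measure $\nu$ on $\Z_P$ is stationary if $\nu=\sum_ia_i^{-1}(A_i)_*\nu$. It is a KR-measure if, in addition, $\nu\le C\mu$ for some $C$.
\end{definition}

Let $d$ be the rank of the group $\Gamma\subset\mathbb Q_{>0}$ generated by the slopes, and put
\[
M(n)=\begin{cases}\sqrt n,&d=2,\\ n/\log n,&d=3,\\ n,&d\ge4.\end{cases}
\]

\begin{theorem}
Let $W$ be balanced and satisfy the real dynamics condition. Let $B\ne\emptyset$ and $b(x)=O(x^{1-c})$ for some $c>0$.
\begin{enumerate}
\item If $W$ has a non-zero KR-measure, then $\omega(x)\asymp x$.
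\item If it has none, then $d\ge2$ and
\[
\omega(x)\asymp\frac{x}{M(\log x)}.
\]
In this case the orbit of every set of density zero has density zero.
\end{enumerate}
\end{theorem}

\begin{remark}
The first case can occur with $d\ge 2$. Take $3x+1$, $6x$, $6x+5$ and $12x+b$ for $b=2,3,8,9$. The inverses of these maps tile $[-1,0]$, and their images partition $\Z$, so $\mu$ is stationary. The example imitates the internal transformation of bifix codes.
\end{remark}

The next result gives a sufficient condition for the second case.

\begin{theorem}
Let $W$ be balanced and satisfy the real dynamics condition, and let $q\mid P$ be a prime. Suppose that to every non-integer $s\in K\cap\Z[1/q]$ one can apply, without leaving $K$, an infinite sequence of generators in which only finitely many terms have slope divisible by $q$. Then $W$ has no non-zero KR-measure.
\end{theorem}

This contains \cite[Theorem 2]{Ka}. Under the hypotheses of that theorem every such $s$ is mapped to $0$ (see the proof of \cite[Lemma 6]{Ka}), and $0$ is fixed by a generator whose slope is prime to $q$.

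\begin{theorem}
Let $B$ be as in Theorem 1. For each of Klarner's six semigroups, $\omega(x)\asymp x/\sqrt{\log x}$. For the semigroup $W_k$ generated by
\[
j(j+1)x+j^2-1\quad(1\le j<k)\qquad\text{and}\qquad kx+k-1
\]
the order of $\omega(x)$ is
\[
\frac{x}{\sqrt{\log x}}\quad(k=3,4),\qquad
\frac{x\log\log x}{\log x}\quad(k=5,6),\qquad
\frac{x}{\log x}\quad(k\ge7).
\]
\end{theorem}

Here $W_3=\langle2x,6x+3,3x+2\rangle$ is Klarner's original example.

The function $1/M(n)$ is the order of the density at time $n$ of coalescing random walks on $\Z^{d-1}$; see Bramson and Griffeath \cite{BG}. Our walks are formed by products of slopes. They are far from independent, since a single real number drives all of them, so we cannot use \cite{BG} directly.

In Section 2 we bound the probability that these walks meet, using Lyapunov functions in the spirit of Lamperti \cite{Lam}. Section 3 contains a mixing estimate modelled on Tao's fine-scale mixing of Syracuse random variables \cite{Tao}; we use the renewal theorem there as Li and Sahlsten \cite{LS} do for real self-similar measures. Section 4 shows that coalescence is either very rare or as frequent as Section 2 allows. Theorem 1 is proved in Section 5, and Theorems 2 and 3 in Section 6.

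\section{From words to walks}

From now on $W$ is balanced and satisfies the real dynamics condition. The letters $c,C$ denote positive constants, $\lambda$ is Lebesgue measure, $a_*=\max a_i$, and $O(R^{-\infty})$ means $O_k(R^{-k})$ for every $k$. A word $w$ has length $|w|$ and acts by $wx=a_wx+b_w$, where $0\le b_w\ll a_w$. In a \emph{random word} the letters are independent and $A_i$ has probability $1/a_i$.

We use three facts from \cite{Ka}.
\begin{itemize}
\item $W$ is free (Lemma 3 there).
\item If $\nu$ is stationary, then $\sum_wa_w^{-1}w_*\nu\le\nu$ for any set of words none of which is a prefix of another (Lemma 4 there).
\item If a set of density zero has an orbit of positive lower density, then a non-zero KR-measure exists (Theorem 1 there).
\end{itemize}

Comparing measures, we see that the \emph{cells} $w^{-1}K$ with $|w|$ fixed partition $K$ up to null sets. So they cover $K$ and each of them meets $K$. Hence $K$ is the attractor of the maps $A_i^{-1}$, that is, $K=\bigcup_iA_i^{-1}K$. For almost every $x\in K$ exactly one infinite sequence of generators can be applied to $x$ without leaving $K$. For uniform $x$ these \emph{letters of $x$} form a random word.

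A long random word almost always has slope divisible by a high power of $P$. Thus the measures $\nu_j=\sum_{|w|=j}a_w^{-1}w_*\mu$ converge weakly to the unique stationary probability measure, which we call $\nu$. Among the words with slopes in $[Y,2Y)$ none is a prefix or a suffix of another. Therefore
\begin{equation}\label{window}
\sum_{Y\le a_w\le a_*^3Y}1_{w^{-1}K}\le C\ \text{ a.e.},\qquad
\sum_{Y\le a_w\le a_*^3Y}a_w^{-1}w_*\nu\le C\nu .
\end{equation}

Put $\Gamma_0=\Gamma\cap[1/a_*,a_*]$. Until the end of Section 4 assume that $D=d-1\ge1$. Choose a homomorphism $\gamma\mapsto[\gamma]$ from $\Gamma$ to $\R^D$ with
\[
\sum_ia_i^{-1}[a_i]=0,\qquad\sum_ia_i^{-1}[a_i][a_i]^{\top}=\mathrm{Id}.
\]
For $\rho=u/v\in\Gamma$ in lowest terms put $\|\rho\|=\log uv$. Then $\|\rho\|\asymp|[\rho]|+|\log\rho|$. The points $[\rho]$, $\rho\in\Gamma_0$, come within distance $O(1)$ of every point of $\R^D$, and a unit ball contains $O(1)$ of them, counted with multiplicity.

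Let $k\in\{2,3\}$ and $g_j(x)=\gamma_jx+\tau_j$ for $j\le k$, where $\gamma_j\in\Gamma_0$, $\tau_j\in\R$ and $g_1=\mathrm{id}$. For $x\in\Omega=\bigcap_jg_j^{-1}K$, the \emph{sites} of particle $j$ are the numbers $\gamma_ja_w$ with $wg_j(x)\in K$. Their images in $\R^D$ form a centred walk with bounded steps. Two particles \emph{meet by time $n$} if they have a common site not exceeding $2^n$.

\begin{proposition}
For $k=2,3$ and $n\ge2$,
\[
\sum_{\gamma_2,\dots,\gamma_k\in\Gamma_0}\ \sup_{\tau_2,\dots,\tau_k}
\lambda\{x:\text{particle $1$ meets all others by time }n\}\ll M(n)^{k-1}.
\]
\end{proposition}

A dyadic interval $I$ of length $2^{-t}$, $t\ge0$, has \emph{generation} $t$. Call it \emph{regular} if for each $j$ there is a word $w_j$ with $w_jg_j(I)\subseteq K$ and $\gamma_ja_{w_j}\ge c_*2^t$, where $c_*$ is a small constant. Take the longest such words. The sites of particle $j$ up to $\gamma_ja_{w_j}\asymp2^t$ are then \emph{known} on $I$, and we put $X_j(I)=[\gamma_ja_{w_j}]$.

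\begin{lemma}
For a dyadic interval $J$, the part of $\Omega\cap J$ not covered by regular subintervals of length at least $2^{-l}|J|$ has measure $\ll e^{-cl}|J|$. Also, the $\varepsilon$-neighbourhood of $\partial K$ has measure $\ll\varepsilon^c$ for $\varepsilon\le1$.
\end{lemma}

\begin{proof}
If the middle third of $g_j(J)$ meets $K$, then $g_j(J)$ contains a cell of comparable diameter, and this cell contains an interval of comparable length. Apply this for $j=1,\dots,k$ in turn, shrinking $J$ each time. We obtain a dyadic subinterval of length $\gg|J|$ which is regular or disjoint from $\Omega$. Iteration gives the first claim. In the same way every interval of length at most $1$ has a comparable subinterval missing $\partial K$, which gives the second.
\end{proof}

Let $I$ be regular of generation $t_0$, and suppose that $R=\min_{i\ne j}|X_i(I)-X_j(I)|$ is large. Put $T=\lceil R^{3/2}\rceil$. A \emph{step} consists in choosing $x\in I$ uniformly and passing to the largest regular interval $I'\ni x$ of generation at least $t_0+T$. Let $Y_j=X_j(I')-X_j(I)$, and let $Y^*$ be the largest displacement in $\R^D$ of any particle during the step.

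\begin{lemma}
With $\sigma=\log2/\sum_ia_i^{-1}\log a_i$ we have
\[
\E(Y^*)^m\ll_mT^{m/2},\qquad \E Y_j\ll T^{0.3},\qquad
\E Y_jY_j^\top=\sigma T\,\mathrm{Id}+O(T^{0.8}).
\]
If $i\ne j$ and $|X_i(I)-X_j(I)|\le R^{1.1}$, then $\E Y_iY_j^\top\ll TR^{-1/6}$.
\end{lemma}

\begin{proof}
The point $w_jg_j(x)$ is uniform on an interval of length $\gg1$ in $K$. So its law is at most $C\lambda|_K$, and its letters after the first $l$ form a random word up to an error $O(2^{-l})$ in total variation. By Lemma 1, the excess of the generation of $I'$ over $t_0+T$ has an exponential tail. By Azuma's inequality the step uses $\sigma T+O(T^{0.55})$ letters, except with probability $O(T^{-\infty})$. Hence $Y_j$ differs from the displacement after $\lfloor\sigma T\rfloor$ letters by $O(T^{0.3})$ in $L^2$. Together with the maximal inequality, this gives the first three estimates.

For the last one, let $Z_j(t)$ be the displacement of particle $j$ between its first sites $\ge2^{t_0+t}$ and $\ge2^{t_0+t+1}$. These vectors are bounded, and $Y_j-\sum_{t<T}Z_j(t)$ is bounded in $L^2$. By optional stopping, $Z_j(t)$ has mean zero over each cell belonging to the first of these two sites. It follows that
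\begin{equation}\label{decay}
\E Z_i(t)Z_j(t')^\top\ll e^{-c|t-t'|}.
\end{equation}
Indeed, let $t'=t+2l$. Disjoint regular intervals with generations between $t_0+t+C$ and $t_0+t+l$ cover all but a proportion $O(e^{-cl})$ of $I$. On each of them $Z_i(t)$ is constant and $Z_j(t')$ has mean $O(2^{-l})$.

Cut $[CR^{1.1},T]$ into blocks of length $\beta=\lfloor R^{1/2}\rfloor$. For each block let $Q$ be the sum of $Z_i(t)Z_j(t')^\top$ over $t,t'$ in the block with $|t-t'|\le\log^2R$. By \eqref{decay}, all terms of $\sum_{t,t'}\E Z_i(t)Z_j(t')^\top$ outside these sums contribute $O(R^{1.1})$. So it suffices to show that $|Q|\le\beta^{2/3}$ except with probability $O(R^{-\infty})$.

There are $R^{O(1)}$ possible pairs of sites $\gamma,\gamma'$ at the start of the block, so we may fix one. We may also assume that $Y^*\le R/10$. Then $\gamma'/\gamma=u/v$ with $R\ll\log v\ll R^{1.1}$. Now $Q$ is a function of the two current points $(y,y')\in K^2$, constant on products of cells of diameter $\gg2^{-\beta}$. If $y,y'$ were independent and uniform, then for fixed $y'$ the sum $Q$ would be a martingale with $\beta$ increments of size $O(\log^2R)$. By Azuma's inequality, the set $\{|Q|>\beta^{2/3}\}\subseteq K^2$ is therefore covered by rectangles with sides at least $1/v$ and total area $O(R^{-\infty})$.

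The actual pair is congruent modulo $\Z^2$ to $(\gamma x,\gamma'x)$ plus a constant. Its period in $x$ is $v/\gamma\le|I|$. Over a period the first coordinate is uniform modulo $1$, and given the first, the second is uniform on a coset of $v^{-1}\Z/\Z$. So each rectangle is hit with probability at most $C$ times its area.
\end{proof}

\begin{proof}[Proof of Proposition 1]
For a configuration of $k$ points in $\R^D$ let $R$ and $S$ be the least and the greatest mutual distance, replaced by $1$ if smaller. By Azuma's maximal inequality the measure in question is $\ll e^{-cS^2/n}$, where $S$ refers to the points $[\gamma_j]$. This settles the case $D=1$.

Let $D\ge2$. Only $n^{O(1)}$ tuples of slopes contribute, so we may discard all $x$ for which a particle moves by more than $n^{0.6}$ before time $n$.

\emph{A Lyapunov function.} Let $\phi_t$ be the Gaussian density on $\R^D$ with covariance $t\,\mathrm{Id}$, so that $\partial_t\phi_t=\frac12\Delta\phi_t$. Put
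\[
\chi(s)=(1+s/n)^{-3},\qquad G(S)=\int_{S^2}^\infty s^{-D/2}\chi(s)\,ds.
\]
Then $G(2S)\asymp G(S)$ and $G(1)\asymp n/M(n)$. In the orthonormal coordinates $y=(X_1-X_2)/\sqrt2$ and $z=(X_1+X_2-2X_3)/\sqrt6$ define
\begin{align*}
U&=\int_1^\infty(1-t^{-1/50})\chi(t)\phi_t(y)\,dt,&H&=\chi(R^2)&&(k=2),\\
U&=\sum_{\rm cyc}\iint_{1\le t\le s}(1-t^{-1/50})\chi(s)\phi_t(y)\phi_s(z)\,dt\,ds,&H&=G(S)&&(k=3),
\end{align*}
where the sum is over cyclic permutations of the particles. Integrate by parts, along the lines $s-t=\mathrm{const}$ when $k=3$. In the positive term keep only the closest pair and $R^2\le t\le2R^2$. Since $|\chi'|\le3\chi/n$, we get
\begin{equation}\label{lap}
\tfrac12\Delta U\le3U/n-cR^{-D-1/25}H.
\end{equation}
The bound $|\nabla^m\phi_t|\ll t^{-m/2}\phi_{2t}$ and the inequality $t\le s$ give
\begin{equation}\label{der}
|\nabla^mU|\ll R^{2-D-m}H\qquad(m=1,2,3).
\end{equation}
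If $k=3$ and $S>R^{1.1}$, then the second derivatives involving the particle outside the closest pair are $\ll R^{1-D}S^{-1}H$. Indeed, in one of the three terms that particle enters only through $\phi_s$, and in the other two $|y|\asymp S$.

\emph{One step.} We modify $X(I)$ so that it records meetings. If exactly one pair $i<j$ has a common known site, replace $X_j$ by $X_i$. If several pairs have one, replace all $X_j$ by $X_1$. Perform steps until the modified configuration has $R\le R_0$, a large constant.

A modification during a step requires $Y^*>R/10$, which has probability $O(R^{-\infty})$, and it moves the points by $O(Y^*)$. So Lemma 2 remains valid. By \eqref{der}, a displacement $Y$ changes $U$ by at most $CH(1+|Y|)^C$, so the event $Y^*>R/10$ contributes $O(R^{-\infty})H$ to the expected change of $U$. Elsewhere we use Taylor's formula. The mean, the errors in the covariance and the cubic term contribute $TR^{-D}H$ times $O(R^{-1/20})$, $O(R^{-1/10})$ and $O(R^{-1/4})$ respectively. All three are absorbed by the negative term in \eqref{lap}. Hence
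\[
\E\,U(X(I'))\le(1+3\sigma T/n)\,U(X(I)),
\]
and $U\exp(-3\sigma\sum T/n)$, with the sum over the steps made so far, is a supermartingale.

\emph{Stopping.} If two particles meet by time $n$, the process stops at the latest when the generation first reaches $n$. For such $x$, unless discarded, all steps have $T\ll n^{0.9}$, so $\sum T\ll n$.

For $k=2$ we have $U\gg G(1)$ when the process stops. So the probability of meeting, starting from a regular interval, is
\[
\ll U/G(1)\ll G(S)/G(1).
\]
For $k=3$ we have $U\gg G(1)G(S)$ when the process stops. (For $D=2$, note that the range $s\ge\sqrt n$ carries a fixed share of $G(S)$.) If $S$ is large at that moment, particle $1$ has yet to meet a particle at distance $\gg S$. By the case $k=2$ this has probability $\ll G(S)/G(1)$. Thus in both cases the probability of our event is $\ll U/G(1)^{k-1}$, with $U$ evaluated at the starting interval.

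Finally, split $\Omega$ into maximal regular intervals. Those of generation $t$ have total length $\ll e^{-ct}$, and on them $X_j=[\gamma_j]+O(1+t)$. Summing the Gaussians, we see that the suprema of $U$ over such configurations have sum $\ll(1+t)^Cn^{k-1}$ over all slopes. Since $n/G(1)\asymp M(n)$, the proposition follows.
\end{proof}

\section{Loss of memory}

Here we show that, once a prime is removed from $P$, a long random word forgets the distribution to which it is applied.

Let $w_1,w_2,\dots$ be independent random words of length $2$. Given $\eta_0\in\R/\Z$, put $\eta_j=a_{w_j}\eta_{j-1}$, and write $|\eta|$ for the distance from $\eta$ to $0$. Following \cite{Tao}, call the time $j$ \emph{white} if $|\eta_j|\ge c_0=1/(2a_*^2)$. At any other time $|\eta_{j+1}|=a_{w_{j+1}}|\eta_j|$. Let $\Pi(t)$ be the product of $|\cos\pi\eta_j|$ over those $0\le j<t$ for which $w_{j+1}\in\{A_1A_2,A_2A_1\}$.

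\begin{lemma}
For every $\varepsilon>0$ there is $m$ with the following property. For every $\eta_0$ there is a stopping time $t^*$ such that $\E[\Pi(t^*);\,t^*<\infty]\le\varepsilon$, and $t^*\le j+m$ for every white time $j\ge m$.
\end{lemma}

\begin{proof}
Each white time multiplies the conditional expectation of $\Pi$ by at most $1-c$. An irrational $\eta_0$ has infinitely many white times. So the continuous even functions $\Lambda_l(\eta_0)=\E\Pi(l)$ tend to $0$ almost everywhere.

As $d\ge2$, the law of $\log a_{w_1}$ is non-lattice. By the renewal theorem \cite[Ch.~XI]{Fe}, the overshoot of the corresponding walk over a distant level converges in law to an absolutely continuous distribution. The same is then true of the value of $|\eta|$ at the first white time, as $0<|\eta_0|\to0$. Hence we can choose $l$, and then $\varepsilon_1<c_0$, so that $\Lambda_l$ at this value has mean at most $\varepsilon/2$ whenever $0<|\eta_0|<\varepsilon_1$.

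If $|\eta_j|<\varepsilon_1$ for some $j\le m$, wait from the first such $j$ until the next white time, and stop $l$ steps later. Otherwise stop at $m$. In the latter case there have been $\gg m/\log(1/\varepsilon_1)$ white times, so this case contributes at most $\varepsilon/2$ if $m\ge l$ is large.
\end{proof}

\begin{lemma}
Let $p\mid P$ be a prime and let $v$ divide a power of $P/p$. Let $\alpha=(w_0)_*\mu-\mu$, where $\log a_{w_0}\le L^{3/4}$. Then, uniformly in $a$, $v$ and $w_0$, the reduction modulo $v$ of
\[
\sum_{|w|=L,\ a_w=a}a^{-1}w_*\alpha
\]
has total variation $O(L^{-\infty})$.
\end{lemma}

\begin{proof}
Put $Q=a_{w_0}$ and $e(x)=e^{2\pi ix}$. Write $w=w'w''$ with $|w''|=2\ell$, $\ell=\lfloor L^{0.9}\rfloor$. There are $L^{O(1)}$ possibilities for the slopes $a',a''$ of the two factors, so we fix them. Discarding words of exponentially small total weight, we may assume that $p^{v_p(a')}\ge Qa''$. Then $V=\gcd(v,Qa)\le a'$.

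The Fourier coefficient of our measure at $\xi\in v^{-1}\Z/\Z$ is
\[
\Big(\sum_{w'}\frac{e(b_{w'}\xi)}{a'}\Big)
\Big(\sum_{w''}\frac{e(b_{w''}a'\xi)}{a''}\Big)\widehat\alpha(a\xi).
\]
It vanishes unless $V\xi\in\Z$ and $a\xi\notin\Z$. By freeness the $b_{w'}$ are distinct integers in $[0,Ca']$, so a class modulo $V$ contains $O(a'/V)$ of them. By Parseval's identity the first factor has bounded $\ell^2$-norm on $V^{-1}\Z/\Z$. The total variation is at most the $\ell^2$-norm of the Fourier transform. So it remains to prove that the second factor is $O(L^{-\infty})$ for these $\xi$.

Write $w''=w_1\cdots w_\ell$ with $|w_j|=2$. The maps $A_1A_2$ and $A_2A_1$ differ by an integer $\delta\ne0$; put $\eta_0=\delta a'\xi$. Averaging over the order of the letters in each pair $\{A_1,A_2\}$, we bound the second factor by $\E[\Pi(\ell);\,a_{w''}=a'']$.

Let $s_j$ be the slope of $w_{j+1}\cdots w_\ell$. Except with probability $O(L^{-\infty})$, we have $P^{\lfloor cn\rfloor}\mid s_j$ whenever $n=\ell-j\ge L^{0.8}$. Assume this, and assume that $a_{w''}=a''$. For such $j$ we have $\eta_j\ne0$, since otherwise $a\xi\in\Z$. The denominator of $\eta_j$ divides $Qs_j$ and is prime to $p$, so $|\eta_j|\ge p^{\lfloor cn\rfloor}/(Qs_j)$. If $j'\le\ell$ and $[j,j']$ contains no white time, then $|\eta_j|s_j/s_{j'}<1$. Thus $Qs_{j'}>p^{\lfloor cn\rfloor}$, and $\ell-j'\gg n$.

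Now apply Lemma 3 repeatedly. For large $L$, a round which starts with $n\ge2L^{0.8}$ pairs remaining ends with at least $c'n$ pairs remaining, where $c'$ does not depend on $\varepsilon$. So at least $c''\log L$ rounds are completed by time $\ell$. By the strong Markov property our expectation is at most $\varepsilon^{c''\log L}+O(L^{-\infty})$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{definition}
A line of slope $\rho=u/v\in\Gamma$ is a map $g(x)=\rho x+\tau$ with $\tau\in v^{-1}\Z$. A state is a pair $(g,x)$ with $x\in K$ and $g(x)\in K$.
\end{definition}

Let $A_i$ and $A_j$ be the first letters of $x$ and $g(x)$. Define, almost everywhere, the commuting maps
\[
F_1(g,x)=(gA_i^{-1},A_ix),\qquad F_2(g,x)=(A_jg,x).
\]
The set $Z_g=\{z\in\Z_P:g(z)\in\Z_P\}$ is a residue class modulo $v$, and it determines $\tau$ modulo $1$. For a signed measure $\alpha$ on $\Z_P$, let $m_\rho[\alpha]$ be the measure on states which equals $\alpha(Z_g)\,dx$ on each line $g$ of slope $\rho$. Put $m_\rho=m_\rho[\mu]$. The following properties are immediate from the definitions.
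\begin{itemize}
\item[(i)] The total variation of $m_\rho[\alpha]$ is at most $C$ times that of $\alpha$ modulo $v$.
\item[(ii)] $F_1^{|w|}$ maps the restriction of $m_\rho[\alpha]$ to $\{x\in w^{-1}K\}$ to $a_w^{-1}m_{\rho/a_w}[w_*\alpha]$.
\item[(iii)] The involution $(g,x)\mapsto(g^{-1},g(x))$ exchanges $F_1$ with $F_2$ and $m_\rho$ with $m_{1/\rho}$.
\end{itemize}
Call a function on states of a given slope \emph{$L$-delayed} if it takes values in $[0,1]$ and factors through $(F_1F_2)^L$.

\begin{lemma}
Let $\rho=u/v$ with $\log u\ge L^{3/2}$, let $\log a_w\le L^{3/4}$, and let $f$ be $L$-delayed. Then the integrals of $f$ against $m_\rho$, $m_\rho[w_*\mu]$ and $m_\rho[\nu]$ differ by $O(L^{-\infty})$. In particular,
\begin{equation}\label{forget}
\int_{x\in w^{-1}K}f\circ F_1^{|w|}\,dm_{\rho a_w}=\frac1{a_w}\Big(\int f\,dm_\rho+O(L^{-\infty})\Big).
\end{equation}
\end{lemma}

\begin{proof}
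Some prime $p$ has $v_p(u)\gg L^{3/2}$. For large $L$ it does not divide the denominator of $\rho/a_{w'}$ for any word $w'$ of length $L$. By (i), (ii) and Lemma 4, the images of $m_\rho$ and $m_\rho[w_*\mu]$ under $F_1^L$ differ by $O(L^{-\infty})$.

Next, $\nu_{j+1}-\nu_j=\sum_{|w'|=j}a_{w'}^{-1}w'_*(\nu_1-\mu)$ has total variation $O(j^{-\infty})$ modulo $v$, again by Lemma 4. So we may replace $\nu$ by $\nu_{\lfloor\sqrt L\rfloor}$, which is an average of measures $w_*\mu$ already treated. Formula \eqref{forget} follows from (ii).
\end{proof}

\section{Lines which can coalesce}

Call a line $g$ \emph{good} if $w'g=w$ for some $w,w'\in W$. If $gA_i^{-1}$ or $A_jg$ is good, then so is $g$. Let $\mathcal V_L$ be the set of states whose image under $(F_1F_2)^L$ lies on a good line. These sets decrease with $L$. Put
\[
\theta_L(\rho)=m_\rho(\mathcal V_L),\qquad\theta(\rho)=\theta_{\lfloor\|\rho\|^{1/2}\rfloor}(\rho).
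\]
The next lemma is the source of the dichotomy in Theorem 1.

\begin{lemma}
There is $\theta_\infty\ge0$ such that $\theta(\rho)=\theta_\infty+O(\|\rho\|^{-\infty})$ for $\rho\in\Gamma_0$.
\end{lemma}

\begin{proof}
Let $\rho,\rho'\in\Gamma_0$ with $\|\rho/\rho'\|=O(1)$ and $R=\|\rho'\|$ large. It suffices to show that $\theta(\rho)\ge\theta(\rho')-O(R^{-\infty})$. We can then sum along rays and spheres in $\R^D$, using $\theta(1/\rho)=\theta(\rho)$ if $D=1$. Below we omit integer parts and all errors $O(R^{-\infty})$.

Put $N=R^{1/2}$, $L=N^{1/2}$ and $l=N^{0.7}$. Removing one letter at a time by \eqref{forget} and its mirror image under (iii), we find
\[
\theta(\rho)\ge\theta_{2N}(\rho)=\E\,\theta_L(\rho_1),\qquad
\theta(\rho')\le m_{\rho'}(F_1^{-l}\mathcal V_{N/2})=\E\,\theta_{N/2}(\rho_2).
\]
Here $\rho_1/\rho$ is the ratio of the slopes of two independent random words of length $2N-L$, and $\rho_2=\rho'/a_{\tilde w}$ for a random word $\tilde w$ of length $l$. We may assume that $\|\rho_1/\rho'\|\le N^{0.6}$ and that every letter occurs $\gg l$ times in $\tilde w$. We show that $\theta_L(\rho_1)\ge\theta_{N/2}(\rho_2)$ for all such $\rho_1,\rho_2$.

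Put $a=\rho_1/\rho_2=(\rho_1/\rho')a_{\tilde w}$ and $l_0=N^{0.65}$. For each word $w_0$ of length $l_0$, the number $a/a_{w_0}$ is a product of the $a_i$ with positive exponents. So we can fix a word $w=w_1w_0$ of slope exactly $a$. With these choices let
\[
\Psi=\sum_{|w_0|=l_0}\frac a{a_{w_0}}\,1_{w^{-1}K}.
\]
Since $F_1^{-|w|}\mathcal V_{N/2}\subseteq\mathcal V_L$, formula \eqref{forget} with delay $N/2$ gives
\[
\int_{\mathcal V_L}\Psi(x)\,dm_{\rho_1}\ge\theta_{N/2}(\rho_2).
\]

On the other hand, $\Psi$ has mean $1$ on every cell $w_0^{-1}K$. For a fixed line $g$, the indicator of $\mathcal V_L$ is almost everywhere constant on such a cell, unless the convex hull of its image under $g$ meets the boundary of one of the $r^L$ cells of words of length $L$. By Lemma 1 the exceptional cells have total measure $\ll e^{-cl_0}$, because $L$ and $|\log\rho_1|$ are $O(N^{0.6})$. The weights $\mu(Z_g)$ of the lines which carry states sum to $e^{O(N^{0.6})}$. Hence the last integral equals $\theta_L(\rho_1)$.
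\end{proof}

Let $\Phi$ act as $F_1$ on states of slope at least $1$, and as $F_2$ on the others. Thus $\Phi$ advances the particle whose current site is smaller, and it keeps the slope in $\Gamma_0$. Starting from a slope in $\Gamma_0$, each particle moves at least $L$ times in $CL$ steps, so
\begin{equation}\label{merge}
\Phi^t=\Phi^{t-2L}(F_1F_2)^L\qquad(t\ge CL).
\end{equation}
Let $\mathcal C_n$ be the set of states whose line becomes the identity within $n$ iterations of $\Phi$. If $w'g=w$ and $x\in w^{-1}K$, then almost surely $(g,x)\in\mathcal C_{|w|+|w'|}$. On $\mathcal C_n$ the two particles meet by time $Cn$. Only $O(v)$ lines of slope $u/v\in\Gamma_0$ carry states, so Proposition 1 gives
\begin{equation}\label{upper}
\sum_{\rho\in\Gamma_0}m_\rho(\mathcal C_n)\ll M(n).
\end{equation}

\begin{lemma}
If $\theta_\infty>0$, then $\sum_{\rho\in\Gamma_0}m_\rho[\nu](\mathcal C_n)\gg M(n)$ for large $n$.
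\end{lemma}

\begin{proof}
Fix a large $R_1$, and write $R=|[\rho]|$. Let $t^*$ be the first time $t\ge R_1^{1/3}$ at which the orbit under $\Phi$ lies on a good line whose slope $\rho'$ has $|[\rho']|\le2R_1$. Put
\[
\kappa(\rho)=\int(1+1/n)^{-t^*}dm_\rho .
\]
For a function $f$ on $\Gamma_0$ let $\mathcal Pf(\rho)=\sum_ia_i^{-1}f(\rho a_i^{\mp1})$, with the upper sign when $\rho\ge1$. In $\R^D$ the steps of $\mathcal P$ are bounded and centred, with covariance $\mathrm{Id}$.

For $R\ge R_1/2$ the definition of $t^*$ involves only times $t\gg R^{1/3}$. By \eqref{merge}, the integrand is then $L$-delayed with $L\asymp R^{1/3}$. Since $t^*\le1+t^*\circ\Phi$, formula \eqref{forget} gives, for $R_1$ large,
\[
(1+1/n)\kappa\ge\mathcal P\kappa-R^{-D-4}\qquad(R\ge R_1).
\]
For $R_1-O(1)\le R<R_1$ and large $n$, Lemma 6 gives $\kappa\ge\theta_\infty/2$.

We compare $\kappa$ with the decreasing radial function
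\[
h=\frac{\theta_\infty\,\psi}{4\psi(0)}+R^{-D-2},\qquad
\psi=\int_1^\infty(1+t^{-1/4})e^{-t/n}\phi_t\,dt.
\]
For $R_1\le R\le\sqrt n$, integration by parts gives $\frac12\Delta\psi\ge\psi/n+cR^{-D-1/2}$, while $|\nabla^3\psi|\ll R^{-D-1}$. Also $\frac12\Delta R^{-D-2}\ge6R^{-D-4}$. By Taylor's formula, $\mathcal Ph\ge(1+1/n)h+R^{-D-4}$ in this annulus.

The function $h_0=h-h|_{R=\sqrt n}$ satisfies the same inequality, and $h_0\le\kappa$ at the points adjacent to the annulus on either side. Inside it, $(1+1/n)(h_0-\kappa)\le\mathcal P(h_0-\kappa)$, so $h_0-\kappa$ has no positive maximum. Thus $\kappa\gg n^{1-D/2}/\psi(0)$ for $\sqrt n/4\le R\le\sqrt n/2$. As $\psi(0)\asymp n/M(n)$, we get $\sum_\rho\kappa(\rho)\gg M(n)$.

Given the lines visited up to a certain time, the current point is uniform on $K\cap g^{-1}K$, where $g$ is the current line. Only finitely many lines can occur at time $t^*$, and all are good. So with probability $\gg1$ the identity is reached in $O(1)$ further steps. Hence the last bound also holds with $t^*$ replaced by the time of reaching the identity. By \eqref{upper}, times exceeding $Jn$ contribute $\ll e^{-J/2}M(n)$ to it. Fixing a large $J$ and rescaling $n$, we obtain $\sum_\rho m_\rho(\mathcal C_n)\gg M(n)$.

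Finally, the indicator of $\mathcal C_n$ is $L$-delayed with $L\asymp\sqrt R$. By Lemma 5, replacing $m_\rho$ by $m_\rho[\nu]$ changes the sum by $O(1)$.
\end{proof}

\section{From walks to sets}

\begin{lemma}
If $d\ge2$ and $B\ne\emptyset$, then $\omega(x)\gg x/M(\log x)$. If $B\neq\emptyset$ and either $d=1$ or $\theta_\infty=0$, then $\omega(x)\gg x$.
\end{lemma}

\begin{proof}
Fix $s\in B$ and consider the words with $2^n/a_*<a_w\le2^n$. Their cells cover $K$, so there are $\gg2^n$ of them, and $w(s)\ll2^n$ for each. By the Cauchy--Schwarz inequality it suffices to bound the number of pairs with $w(s)=w'(s)$ by $O(2^nM(n))$, respectively $O(2^n)$.

Such a pair satisfies $w'g_\rho=w$, where $\rho=a_w/a_{w'}\in\Gamma_0$ and $g_\rho$ is the line $s+\rho(x-s)$. By freeness, $\rho$ and $w$ determine $w'$. By \eqref{window} there are $O(2^n)$ words $w$. This settles the case $d=1$, where $\Gamma_0$ is finite. For $d\ge2$, \eqref{window} bounds the number of pairs by
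\[
C2^n\sum_{\rho\in\Gamma_0}\lambda\{x:(g_\rho,x)\in\mathcal C_{2n}\}.
\]
By Proposition 1 the sum is $O(M(n))$.

Now let $\theta_\infty=0$. We show that the term with $\|\rho\|=R$ is $O(R^{-\infty})$, uniformly in $n$. Advance both particles to their first sites beyond $2^{R^{3/2}}$, by words $w,w'$ of slopes $a,a'$. Outside a set of measure $O(R^{-\infty})$ they have not met, and the new line $g'=w'g_\rho w^{-1}$ has slope $\rho'=u'/v'\in\Gamma_0$ with $\|\rho'\|\asymp R$.

Fix one of the $R^{O(1)}$ pairs $(a,a')$. The line $g'$ determines $w(s)$ modulo $v'$, since $w(s)\in Z_{g'}$. As $a\ge v'$, it arises from $O(a/v')$ pairs of words, each contributing $dx/a$. So the new state has distribution at most $Cm_{\rho'}$. Every state which reaches the identity lies in all $\mathcal V_L$. By Lemma 6 such states have $m_{\rho'}$-measure at most $\theta(\rho')=O(R^{-\infty})$.
\end{proof}

\begin{lemma}
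Let $E_m=\bigcup_{|w|=m}w\Z_P$. If $d\ge2$ and $\theta_\infty>0$, then $\mu(E_m)\ll1/M(m)$.
\end{lemma}

\begin{proof}
We first find a set of Haar measure $O(1/M(n))$ which carries a fixed share of $\nu$. Choose $x\in K$ uniformly and, independently, $z\in\Z_P$ with law $\nu$. Let $N$ be the number of lines $g$ with slope in $\Gamma_0$ such that $z\in Z_g$ and $(g,x)\in\mathcal C_n$. Lemma 7 says that $\E N\gg M(n)$. For fixed $z$ only $O(1)$ lines of each slope can be counted, so Proposition 1 with $k=3$ gives $\E N^2\ll M(n)^2$. By the Paley--Zygmund inequality, $N\ge cM(n)$ with probability $\gg1$.

Let $w$ be the shortest word with $wx\in K$ and $a_w\ge a_*^n$. For every line $g$ counted by $N$, the map $wg^{-1}$ belongs to $W$, its slope lies in $[a_*^{n-1},a_*^{n+2}]$, and $wz\in wg^{-1}\Z_P$. Let $\mathcal B_n$ be the set of points which lie in $w'\Z_P$ for at least $cM(n)$ words $w'$ with slopes in this range. Then $wz\in\mathcal B_n$ with probability $\gg1$. By \eqref{window}, the law of $wz$ is at most $C\nu$, and $\sum_{w'}\mu(w'\Z_P)\le C$. Hence
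\[
\nu(\mathcal B_n)\gg1,\qquad\mu(\mathcal B_n)\ll1/M(n).
\]

The set $\mathcal B_n$ is a union of classes modulo $P^{Cn}$. A random word of length $C_1n$, with $C_1$ large, has slope divisible by this modulus with probability $1-o(1)$. By stationarity, it maps all of $\Z_P$ into $\mathcal B_n$ with probability at least some $c_1>0$. Since $E_{m+C_1n}=\bigcup_{|w|=C_1n}wE_m$, we obtain, for all $m$ and all large $n$,
\[
\mu(E_{m+C_1n})\le(1-c_1)\mu(E_m)+C/M(n).
\]
Apply this successively with $n_j=\lceil n_0(1+c_1/2)^j\rceil$, and put $m_j=C_1(n_1+\dots+n_j)\asymp n_j$. Since $M(n)/n$ is non-increasing and $(1-c_1)(1+c_1/2)<1$, the sequence $\mu(E_{m_j})M(n_j)$ is bounded. The sets $E_m$ decrease, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem 1]
If $d=1$ or $\theta_\infty=0$, then every non-empty orbit has positive lower density by Lemma 8. A non-zero KR-measure then exists by \cite[Theorem 1]{Ka}.

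Otherwise $\nu$ is supported on $\bigcap_mE_m$, which is a null set by Lemma 9, so there is no non-zero KR-measure. An element of $W(B)$ either lies in $E_m$ or equals $w(s)$ with $s\in B$ and $|w|<m$. The set $E_m$ is a union of classes modulo $(a_1\cdots a_r)^m$, and $w(s)\ge s$. Therefore, for any $B$,
\[
\omega(x)\ll\frac{x}{M(m)}+(a_1\cdots a_r)^m+r^mb(x).
\]
If $b(x)=o(x)$, let first $x$ and then $m$ tend to infinity to get $\omega(x)=o(x)$. If $b(x)=O(x^{1-c})$, take $m=\lfloor\varepsilon\log x\rfloor$ with small $\varepsilon$ to get $\omega(x)\ll x/M(\log x)$. Lemma 8 gives the matching lower bound.
\end{proof}

\section{Semigroups without KR-measures}

The idea of accumulating mass along the orbits of the rationals $h/q^m$ is Kalmynin's. To handle any number of primes we average over the modulus as well.

\begin{proof}[Proof of Theorem 2]
Suppose that $\nu\le C\mu$. Let $k$ be the number of primes dividing $P'=P/q$, and let $\nu'$ be the projection of $\nu$ to $\Z_{P'}\supset\Z[1/q]$. For $Q$ dividing a power of $P'$ put
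\[
\delta(s,Q)=Q\,\nu'(s+Q\Z_{P'})\le C.
\]
Stationarity gives, for every $N$ and $s'\in\Z[1/q]$,
\begin{equation}\label{flow}
\delta(s',Q')\ge\sum q^{-v_q(a_w)}\delta(s,Q),
\end{equation}
where the sum is over the triples $(w,s,Q)$ with $|w|=N$, $s\in\Z[1/q]$, $ws=s'$ and $Qa_wq^{-v_q(a_w)}=Q'$.

Let $n$ be large and $N=C_2n$ with $C_2$ large. For each $s\in K$ with exact denominator $q^m$, $n\le m<2n$, choose a sequence of generators as in the hypothesis, and let $w_s$ consist of its first $N$ letters. We may require that, after the first visit to an integer, the sequence depends only on that integer. As $K\cap\Z$ is finite, this ensures $v_q(a_{w_s})\le m+O(1)$.

We claim that $v_q(a_{w_s})\ge m-\sqrt n$ for all but $o(q^m)$ of these $s$. Put $l=\lfloor n^{1/3}\rfloor$, and call a word $w$ of length $l$ poor if $v_q(a_w)<cl$. For small $c$, the convex hulls of the cells of poor words have total length $\ll e^{-c'l}$, and each is longer than $q^{-\sqrt n}$. Fix an integer $a$ with $v_q(a)\le m-\sqrt n$. As $h$ runs modulo $q^m$, the point $ah/q^m$ is uniform on a subgroup of $\R/\Z$ of order at least $q^{\sqrt n}$. So $as$ lies in a poor cell modulo $1$ for only $O(q^me^{-c'l})$ points $s$. Words of length at most $N$ have $n^{O(1)}$ different slopes $a$. Hence, for all but $o(q^m)$ points $s$, every block of $l$ letters raises the valuation by at least $cl$ until it passes $m-\sqrt n$. This proves the claim.

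Let $\Sigma$ be the sum of $q^{-m}\delta(s,Q)$ over $n\le m<2n$, the non-exceptional $s$ and all $Q\le q^{n/2}$. Since $K$ contains an interval, each class modulo $Q$ contains $\gg q^m/Q$ points $s\in K$ of denominator $q^m$. Since $\delta$ is bounded, the exceptional points are negligible. So each pair $(m,Q)$ contributes $\gg1$, and $\Sigma\gg n^{k+1}$.

On the other hand, $s'=w_ss\in K$ has denominator $q^j$ with $j\le\sqrt n$, and $q^{-m}\ll q^{-j}q^{-v_q(a_{w_s})}$. There are $O(q^j)$ such points $s'$, and $O(n^k)$ moduli $Q'\le e^{O(n)}$. By \eqref{flow},
\[
\Sigma\ll\sum_{s',Q'}q^{-j}\delta(s',Q')\ll n^{k+1/2},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Klarner's six semigroups have $d=2$. They satisfy the real dynamics condition and have no non-zero KR-measure by \cite[Section 4]{Ka}, so Theorem 1 applies.

For $W_k$ the preimages of $(-1,0]$ under the generators are
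\[
\Big(-\frac j{j+1},-\frac{j-1}j\Big]\quad(1\le j<k)\qquad\text{and}\qquad\Big(-1,-\frac{k-1}k\Big].
\]
They partition $(-1,0]$. Hence $W_k$ is balanced, the real dynamics condition holds with $K=[-1,0]$, and every point of $(-1,0]$ has an infinite orbit in $(-1,0]$.

Take $q=3$. Along the orbit of a non-integer $s\in\Z[1/3]$, each slope divisible by $3$ lowers the denominator until an integer is reached. That integer can only be $0$, and from then on only $x\mapsto2x$ is applied. So Theorem 2 applies. The slopes generate the same group as $2,3,\dots,k$, so $d$ is the number of primes up to $k$. Theorem 1 completes the proof.
\end{proof}

\section{Conclusion}

Theorem 1 solves Problem 1 under the real dynamics condition. By Schief's theorem \cite{Sch}, this condition holds for a balanced semigroup exactly when the attractor of the maps $A_i^{-1}$ has positive Lebesgue measure. Balanced semigroups which are not free have growth exponent less than $1$; see \cite{La,MX}.

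One would like to have Theorem 1 for every free balanced semigroup, and we have not proved this. We use the tiling of $K$ in an essential way, both to define the walks and in Lemma 6. We expect that a free balanced semigroup without a non-zero KR-measure always satisfies the real dynamics condition. We have also not shown that $\omega(x)M(\log x)/x$ converges in the second case of Theorem 1.

\begin{thebibliography}{99}
\bibitem{BG} M. Bramson, D. Griffeath, Asymptotics for interacting particle systems on $\Z^d$, \emph{Z. Wahrsch. Verw. Gebiete} 53 (1980), 183--196.
\bibitem{EG} P. Erd\H{o}s, R. L. Graham, \emph{Old and New Problems and Results in Combinatorial Number Theory}, Geneva, 1980.
\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.
\bibitem{Ka} A. Kalmynin, Klarner's sequences have density $0$, arXiv:2611.22034.
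\bibitem{Kl} D. A. Klarner, A sufficient condition for certain semigroups to be free, \emph{J. Algebra} 74 (1982).
\bibitem{KR} D. A. Klarner, R. Rado, Arithmetic properties of certain recursively defined sets, \emph{Pacific J. Math.} 53 (1974).
\bibitem{KT} A. Kolpakov, A. Talambutsa, On free semigroups of affine maps on the real line, \emph{Proc. Amer. Math. Soc.} 150 (2022).
\bibitem{KPT} S. V. Konyagin, V. Yu. Protasov, A. L. Talambutsa, Unique expansions in number systems via refinement equations, arXiv:2502.13066.
\bibitem{La} J. C. Lagarias, Erd\H{o}s, Klarner, and the $3x+1$ problem, \emph{Amer. Math. Monthly} 123 (2016).
\bibitem{Lam} J. Lamperti, Criteria for the recurrence or transience of stochastic process.~I, \emph{J. Math. Anal. Appl.} 1 (1960).
\bibitem{LS} J. Li, T. Sahlsten, Trigonometric series and self-similar sets, \emph{J. Eur. Math. Soc.} 24 (2022).
\bibitem{MX} J. Miao, M. Xu, Reverse iterated function systems: density, dimensions, and $p$-adic extension, arXiv:2605.13085.
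\bibitem{Sch} A. Schief, Separation properties for self-similar sets, \emph{Proc. Amer. Math. Soc.} 122 (1994).
\bibitem{ST} K. F. Shamazov, A. L. Talambutsa, On orbit sets generated by semigroups of one-dimensional affine functions, arXiv:2507.06875.
\bibitem{Tao} T. Tao, Almost all orbits of the Collatz map attain almost bounded values, \emph{Forum Math. Pi} 10 (2022), e12.
\end{thebibliography}

\end{document}
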